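\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,titlesec,geometry}
\usepackage[hidelinks]{hyperref}
\titleformat*{\subsection}{\itshape\mdseries}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbf C}
\newcommand{\s}{\mathscr}
\newcommand{\db}{\bar\partial}
\newcommand{\brak}{[\![\hbar]\!]}
\newcommand{\cbrak}{(\!(\hbar)\!)}
\newcommand{\shom}{\mathscr H\!\mathit{om}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}
\title{An elementary proof of formality for compact K\"ahler Lagrangians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
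\maketitle

\begin{abstract}
Mladenov proved that, for a compact K\"ahler Lagrangian $L$ in a holomorphic symplectic manifold $X$, the differential graded algebra $\RHom_X(K_L^{1/2},K_L^{1/2})$ is quasi-isomorphic to $H^*(L,\C)$. We construct a chain of quasi-isomorphisms directly, from differential operators on $L$ and the $\partial\db$-lemma. The proof uses no DQ-module theory, $A_\infty$-algebras or Hochschild cohomology. It extends to pairs of Lagrangians.
\end{abstract}

\subsection{Introduction.}

Suppose that $L$ is a Lagrangian submanifold of a holomorphic symplectic manifold $(X,\sigma)$, and regard a line bundle $\s L$ on $L$ as an $\s O_X$-module. Its local self-Ext sheaves are the $\Omega^q_L$, so a spectral sequence leads from the Hodge cohomology of $L$ to $\Ext_X(\s L,\s L)$. Mladenov studied its degeneration in \cite{M1}. For square roots of the canonical bundle, the main theorem of \cite{M2} determines the whole differential graded (dg) algebra.

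\begin{theorem}[Mladenov]\label{main}
If $L$ is compact K\"ahler and $\s L^{\otimes2}\cong K_L$, then the dg algebra $\RHom_X(\s L,\s L)$ is quasi-isomorphic to $H^*(L,\C)$ with zero differential. In particular, it is formal.
\end{theorem}

The manifold $X$ need not be compact or K\"ahler. The purpose of this note is to prove the theorem from four classical facts: the Darboux theorem, the Dolbeault lemma, exactness of the Koszul complex and the $\partial\db$-lemma.

The method also recovers the results of \cite{M2} on pairs. Let $M$ be a second Lagrangian, meeting $L$ cleanly along a submanifold $Y$ of codimension $c$ in $L$. If $\s L$ and $\s M$ are square roots of $K_L$ and $K_M$, then the square of $K_Y^{-1}\otimes\s L|_Y\otimes\s M|_Y$ is canonically trivial. This line bundle therefore comes from a local system $\mathfrak o$ with monodromy $\pm1$.

\begin{theorem}[Mladenov]\label{pairs}
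If $Y$ is compact K\"ahler, then $\Ext_X^k(\s L,\s M)\cong H^{k-c}(Y,\mathfrak o)$ and the local-to-global spectral sequence degenerates at $E_2$. If $L$ is also compact K\"ahler, there is a quasi-isomorphism of pairs consisting of a dg algebra and a dg module,
\[
\big(\RHom_X(\s L,\s L),\RHom_X(\s L,\s M)\big)\simeq\big(H^*(L,\C),H^{*-c}(Y,\mathfrak o)\big).
\]
\end{theorem}

\subsection{Method of proof.}

The formal neighbourhood of $L$ in $X$ is obtained from that of the zero section of $T^*L$ by replacing $\db$ with $\db+\{\phi,-\}$, for a $(0,1)$-form $\phi$ with values in functions on $T^*L$. We read $\phi$ as a series of principal symbols. One induction produces a conjugate $gdg^{-1}$ of the de Rham differential which has these symbols. Commutator with $gdg^{-1}$ makes the Rees algebra $P$ of differential operators on forms into a dg algebra over $\C\brak$. Its reduction $P/\hbar P$ is the endomorphism algebra of a Koszul resolution of $\s L$.

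Now think of $P$ as a family near $0\in\mathbf P^1$. The algebra $Z$ of $\partial$-closed forms gives a family near $\infty$, and $g$ glues the two. By the $\partial\db$-lemma, the algebra $C$ of derived global sections maps quasi-isomorphically to both fibres:
\[
\RHom_X(\s L,\s L)\simeq P/\hbar P\longleftarrow C\longrightarrow Z\longrightarrow H^*(L,\C).
\]
This gives degeneration, formality and the ring structure of $\Ext$ in one step. Concretely, $C$ is a mapping cone with a product.

\subsection{Context.}

The idea of deforming $\RHom$ to the de Rham algebra by quantisation is taken from \cite{M2}, where its use for degeneration is credited to Thomas and Petit. That proof relies on the existence of a DQ-algebroid \cite{PS}, the quantisation of $K_L^{1/2}$ \cite{DS} and a finiteness theorem for DQ-modules \cite{KS}. It then applies semicontinuity to $\Ext$ and to Hochschild cohomology, invokes the Kaledin--Lunts theorem on formality in families \cite{Kal,Lu}, and identifies the product by a rigidity argument. The extension to dg categories in \cite{M3} also uses DQ-modules and Kaledin classes. We know of no other proof. Here the construction in \S\ref{symbols} replaces the three theorems on quantisation, and the gluing replaces all the later steps.

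Several ingredients have precedents, although we prove what we use. The form $\phi$ appears in the work of Kapustin, Rozansky and Saulina \cite{KRS,KR}, in the spirit of Kapranov \cite{Kap}. The parity argument of Lemma \ref{half} is the mechanism of Pridham's self-dual quantisations \cite{P1,P2}; see also \cite{BPX}. Lemma \ref{poincare} is a form of the Spencer resolution, and twisted Koszul resolutions go back to Toledo and Tong \cite{TT}. Comparing dg algebras through a bimodule is a standard device, as in \cite{Ke}. The gluing is modelled on the twistor construction of Deligne and Simpson \cite{Si}; Kaledin \cite{Kal} used twistor lines to prove formality in another setting. The calculation in Lemma \ref{currents}(1) is the transport equation of \cite{DH}.

\subsection{Plan of paper.}

Three short lemmas on dg algebras are collected in \S\ref{algebra}. In \S\ref{symbols} we construct $\phi$ and lift it to differential operators. Theorem \ref{main} is proved in \S\S\ref{model}--\ref{formality}. The last paragraph, \S\ref{two}, is needed only for Theorem \ref{pairs}.

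\subsection{Conventions.}

Submanifolds are closed, $n=\dim L$, and sheaves on $L$ are identified with their direct images on $X$. We work analytically; the algebraic statements follow by applying GAGA to the local-to-global spectral sequence. Commutators are graded, and $\simeq$ denotes a chain of quasi-isomorphisms. The dg algebra $\RHom_X(\s L,\s L)$ is the endomorphism algebra of an injective resolution.

We write $\s A^{0,*}(V)$ for the Dolbeault sheaves of a holomorphic bundle $V$ on $L$. A bounded exact complex of bundles splits smoothly, so its total Dolbeault complex is acyclic over every open set. By the Darboux theorem, $L$ is covered by \emph{Darboux charts}: holomorphic coordinates $(z,y)$ on $X$ with $L=\{y=0\}$ and $\sigma=\sum dy_j\wedge dz_j$. Our sign convention is $\{y_j,z_j\}=1$.

\section{Differential graded algebras}\label{algebra}

We record a criterion for acyclicity, a way to produce quasi-isomorphisms, and the consequence of Hodge theory that we need.

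\subsection{Complexes of series.}

\begin{lemma}\label{series}
Let $(G_k,d_0)$, $k\in\mathbf Z$, be acyclic complexes. The graded space of series $\sum x_k$, with $x_k\in G_k$ and $x_k=0$ for $k\ll0$, is acyclic for any differential $d=d_0+d_1+\cdots$ such that $d_rG_k\subset G_{k+r}$.
\end{lemma}

\begin{proof}
The leading term of a cocycle is $d_0$-closed, hence equal to some $d_0x$. Subtract $dx$ and repeat.
\end{proof}

\subsection{Gluing.}

\begin{lemma}\label{glue}
Let $P,Q$ be dg algebras with two-sided dg ideals $P',Q'$. Let $E$ be a dg $(P,Q)$-bimodule and $u\in E^0$ a cocycle. Suppose that $(p,q)\mapsto pu-uq$ defines quasi-isomorphisms
\[
P'\oplus Q\to E\qquad\text{and}\qquad P\oplus Q'\to E.
\]
Then $P/P'\simeq Q/Q'$ as dg algebras.
\end{lemma}

\begin{proof}
On $C=P\oplus Q\oplus E[-1]$ put
\begin{equation}\label{cone}
\begin{aligned}
d(p,q,x)&=(dp,\ dq,\ pu-uq-dx),\\
(p,q,x)(p',q',x')&=(pp',\ qq',\ (-1)^{|p|}px'+xq').
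\end{aligned}
\end{equation}
This is a dg algebra with unit $(1,1,0)$; the Leibniz rule amounts to $pp'u-uqq'=p(p'u-uq')+(pu-uq)q'$. The projections $C\to P/P'$ and $C\to Q/Q'$ are surjective dg algebra maps. Their kernels are the shifted cones of the two given quasi-isomorphisms, and so are acyclic.
\end{proof}

\subsection{Forms on a K\"ahler manifold.}

Let $(A,d)$ be the algebra of smooth complex forms on $L$, and let $Z=\ker\partial$, a dg subalgebra. Superscripts as in $A^{\ge r}$ and $Z^{<r}$ refer to the holomorphic degree. The $\partial\db$-lemma says that, on a compact K\"ahler manifold, a form which is closed for both $\partial$ and $\db$ and exact for one of them is $\partial\db$-exact. The following argument is that of \cite{DGMS}.

\begin{lemma}\label{hodge}
Let $L$ be compact K\"ahler. For every $r$, the sum map $A^{\ge r}\oplus Z^{<r}\to A$ is a quasi-isomorphism. There is also a quasi-isomorphism of dg algebras $Z\to H^*(L,\C)$.
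\end{lemma}

\begin{proof}
By the $\partial\db$-lemma, $(\partial A,\db)$ is acyclic and $\db Z\subset\partial A$. Since $\partial$ identifies $A/Z$ with a shift of $\partial A$, each inclusion $Z^{p,*}\to A^{p,*}$ is a quasi-isomorphism for $\db$. Filtering by $p$ shows that $Z^{<r}\to A/A^{\ge r}$ is one for $d$, which is the first claim. Taking $r>n$ gives $H(Z)=H^*(L,\C)$. Finally, $Z\to Z/\partial A$ is a dg algebra map with acyclic kernel, and its target has zero differential.
\end{proof}

\section{Symbols and differential operators}\label{symbols}

In this section $L$ is any Lagrangian submanifold. We encode its formal neighbourhood in a form $\phi$, and then lift $\phi$ twice: to operators on forms and to operators on $\s L$.

\subsection{The formal neighbourhood.}

Put $\s S=\prod_{k\ge0}\s A^{0,*}(\Sym^kT_L)$ and call $k$ the \emph{weight}. Locally its sections are power series in $\xi_j=\partial/\partial z_j$ whose coefficients are $(0,*)$-forms. The Poisson bracket of $T^*L$,
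\[
\{f,h\}=\sum_j\Big(\frac{\partial f}{\partial\xi_j}\frac{\partial h}{\partial z_j}-\frac{\partial f}{\partial z_j}\frac{\partial h}{\partial\xi_j}\Big),
\]
makes $(\s S,\db)$ a dg Poisson algebra. Write $\ad h=\{h,-\}$. A series $h$ with no term of weight $0$ is determined by the brackets $\{h,z_j\}=\partial h/\partial\xi_j$.

\begin{proposition}\label{nbd}
There are a form $\phi=\sum_{k\ge1}\phi_k$, with $\phi_k\in\Gamma(\s A^{0,1}(\Sym^{k+1}T_L))$, and a map of sheaves of $\C$-algebras $\rho:\s O_X\to\s S^0$ such that
\begin{equation}\label{MC}
\db\phi+\tfrac12\{\phi,\phi\}=0,\qquad(\db+\ad\phi)\circ\rho=0.
\end{equation}
Moreover $\rho(f)=f|_L+O(\xi)$, and $\rho(y_j)=\xi_j+O(\xi^2)$ in any Darboux chart.
\end{proposition}

\begin{proof}
Take a locally finite cover of $L$ by Darboux charts. In the chart $\lambda$, Taylor expansion in $y$, with $y_j\mapsto\xi_j$, gives a Poisson isomorphism $\rho_\lambda$ from the completion of $\s O_X$ along $L$ to $\prod_k\Sym^kT_L$. If $f|_L=0$, the linear term of $\rho_\lambda(f)$ is the vector field $\{f,-\}|_L$, whatever the chart. Hence $t_{\lambda\mu}=\rho_\lambda\rho_\mu^{-1}$ is the identity plus terms which raise weight.

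The logarithm of $t_{\lambda\mu}$ is therefore a series of holomorphic symplectic vector fields $v_k$, $k\ge1$, on the cotangent bundle, where $v_k$ raises weight by $k$. The closed $1$-form dual to $v_k$ is homogeneous of degree $k+1$ in the fibres. By Cartan's formula for the Euler field, it is the differential of a function of weight $k+1$. Thus $t_{\lambda\mu}=e^{\ad h_{\lambda\mu}}$ with $h_{\lambda\mu}$ holomorphic of weight $\ge2$.

By the Campbell--Hausdorff formula, the automorphisms $e^{\ad h}$ of $\s S$, with $h\in\s S^0$ \emph{smooth} of weight $\ge2$, form a sheaf of groups. We split the cocycle $t_{\lambda\mu}$ in it, starting from $w_\lambda=1$. If the Hamiltonians of $w_\lambda t_{\lambda\mu}w_\mu^{-1}$ have weight $\ge k$, their terms of weight $k$ form an additive cocycle. A partition of unity writes this as $f_\mu-f_\lambda$, and replacing $w_\lambda$ by $e^{\ad f_\lambda}w_\lambda$ removes it. In the limit we get $t_{\lambda\mu}=w_\lambda^{-1}w_\mu$ with $w_\lambda=e^{\ad h_\lambda}$.

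The maps $w_\lambda\rho_\lambda$ now glue to a map $\rho$ with the stated leading terms. As $t_{\lambda\mu}$ commutes with $\db$, the operators $w_\lambda\db w_\lambda^{-1}$ also glue. They equal $\db+\ad\phi$, where
\[
\phi=-\sum_{r\ge0}\frac{(\ad h_\lambda)^r}{(r+1)!}\,\db h_\lambda .
\]
Since $\ad$ is injective in positive weight, $\phi$ is globally defined. The operator $w_\lambda\db w_\lambda^{-1}$ has square zero and kills the image of $\rho$, which gives \eqref{MC}.
\end{proof}

\subsection{Differential operators.}

Let $V=\bigoplus V^p$ be a graded holomorphic bundle on $L$. Let $\s D(V)$ be the sheaf of operators on $\s A^{0,*}(V)$ which, in holomorphic frames, are finite sums $\sum f_\alpha\partial_z^\alpha$ with $f_\alpha\in\s A^{0,*}(\End V)$. It is graded by total degree. If $f_\alpha$ maps $V^p$ to $V^{p'}$, give $f_\alpha\partial_z^\alpha$ the weight $|\alpha|+p-p'$. Sums of terms of weight $\le k$ form a multiplicative filtration $F_k$, which is zero for $k\ll0$. Replacing $\partial_{z_j}$ by $\xi_j$ identifies
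\[
\prod\nolimits_k\gr_k\s D(V)=\s S\otimes_{\s O_L}\End V .
\]
The \emph{symbol} of an element of $F_k$ is its class in $\gr_k$; it is \emph{scalar} if it lies in $\s S\cdot\mathrm{id}$. All these sheaves are fine, so global symbols lift to global operators.

Let $\Phi\in F_{r+1}$ have scalar symbol $f$, and let $\Theta\in F_s$. Then
\begin{equation}\label{comm}
[\Phi,\Theta]\in F_{r+s},\quad\text{with symbol $\{f,h\}$ if $\Theta$ has scalar symbol $h$.}
\end{equation}
This follows from the Leibniz rule on writing $\Phi$ locally as a scalar operator plus an element of $F_r$, and likewise for $\Theta$ when its symbol is scalar.

Take $V=\Omega=\bigoplus\Omega_L^p[-p]$. Put $F_kD=\Gamma(F_k\s D(\Omega))$ and $D=\bigcup F_kD$. This is a filtered dg algebra with differential $[d,-]$, and it contains $A$, acting by wedge product. On symbols, $[d,-]$ becomes $\db+[\kappa,-]$, where $\kappa=\sum\xi_j\,dz_j$ is the symbol of $\partial\in F_0D$.

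\begin{lemma}\label{poincare}
The inclusions $A^{\ge-k}\to F_kD$ and $A\to D$ are quasi-isomorphisms. In particular, $D/F_kD$ is acyclic for $k\ge0$.
\end{lemma}

\begin{proof}
Locally $\End\Omega$ has the basis $dz_I\iota_J$, where $\iota_j$ is contraction with $\partial/\partial z_j$. We have $[\kappa,dz_j]=0$ and $[\kappa,\iota_j]=\xi_j$. So $(\Sym T_L\otimes\End\Omega,[\kappa,-])$ is the tensor product of $\Omega$ with the Koszul complex of $\xi_1,\dots,\xi_n$. In each weight, its quotient by $\Omega$ is a bounded exact complex of bundles. Hence $A\to D$ is a quasi-isomorphism on each $\gr_k$. Induct on $k$ and pass to the union.
\end{proof}

\subsection{Two lifts.}

A \emph{lift} of $\phi_k$ is a global operator of degree $1$ in $F_{k+1}$ with scalar symbol $\phi_k$. Put $\Psi_0=d$ if $V=\Omega$, and $\Psi_0=\db$ if $V$ is a line bundle. If $\Psi_r$ lifts $\phi_r$ for $1\le r\le k$, then
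\begin{equation}\label{curv}
\sum_{r+s=k}[\Psi_r,\Psi_s]\in F_k .
\end{equation}
Indeed, by \eqref{comm} the sum lies in $F_{k+1}$, and its symbol is the term of weight $k+1$ in $2\db\phi+\{\phi,\phi\}=0$.

\begin{proposition}\label{gauge}
There is $g\in1+\hbar D^0\brak$ such that, in the expansion $gdg^{-1}=\sum_{k\ge0}\hbar^k\Psi_k$, the operator $\Psi_k$ lifts $\phi_k$ for every $k\ge1$.
\end{proposition}

\begin{proof}
Start with $g=1$, and suppose that $\Psi_1,\dots,\Psi_{k-1}$ are already lifts. Choose any lift $\Phi$ of $\phi_k$. Since $(gdg^{-1})^2=0$, we have $\sum_{r+s=k}[\Psi_r,\Psi_s]=0$. By \eqref{curv}, the same sum with $\Phi$ in place of $\Psi_k$ lies in $F_k$. Subtracting, we see that $\Psi_k-\Phi$ is a cocycle in $D/F_kD$. By Lemma \ref{poincare} it equals $[d,\gamma]$ modulo $F_kD$, for some $\gamma\in D^0$. Replacing $g$ by $(1+\hbar^k\gamma)g$ leaves the earlier coefficients unchanged and turns $\Psi_k$ into the lift $\Psi_k-[d,\gamma]$. These corrections converge $\hbar$-adically.
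\end{proof}

The next lemma explains the square root.

\begin{lemma}\label{half}
Let $\s L^{\otimes2}\cong K_L$ and $\Psi'_0=\db$. There are lifts $\Psi'_k$ of $\phi_k$ to $\s D(\s L)$ such that $\sum_{r+s=k}[\Psi'_r,\Psi'_s]\in F_{k-1}$ for all $k$.
\end{lemma}

\begin{proof}
In a frame $\sqrt{dz}$ of $\s L$, where $dz=dz_1\wedge\dots\wedge dz_n$, define the transpose by $(f\partial_z^\alpha)^t=(-\partial_z)^\alpha\circ f$. This graded anti-involution fixes $\s A^{0,*}$ and negates the Lie derivative $\frac12\sum(v_j\partial_{z_j}+\partial_{z_j}\circ v_j)$ along any holomorphic vector field $v$. These operators generate $\s D(\s L)$, so the transpose is independent of coordinates. It commutes with $[\db,-]$ and acts on $\gr_k$ by $(-1)^k$. Therefore
\begin{equation}\label{parity}
\Theta\in F_k\ \text{ and }\ \Theta^t=(-1)^{k+1}\Theta\quad\Longrightarrow\quad\Theta\in F_{k-1}.
\end{equation}
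For any lift $\Phi$ of $\phi_k$, put $\Psi'_k=\frac12(\Phi+(-1)^{k+1}\Phi^t)$. This is a lift with $(\Psi'_k)^t=(-1)^{k+1}\Psi'_k$. It follows that $[\Psi'_r,\Psi'_s]^t=(-1)^{r+s+1}[\Psi'_r,\Psi'_s]$, and we conclude by \eqref{curv} and \eqref{parity}.
\end{proof}

\section{Applications}\label{applications}

Fix a square root $\s L$ of $K_L$, and $\phi,\rho,g,\Psi_k,\Psi'_k$ as above. We first show that symbols of operators on forms compute $\RHom_X(\s L,\s L)$. Formality then follows by gluing. Pairs are treated last.

\subsection{A Koszul model.}\label{model}

Take $V=\Omega\oplus\s L[-n]$. By \eqref{comm}, commutator with $\Psi_r\oplus\Psi'_r$ induces a derivation $\delta_r$ of $\s S\otimes\End V$ which raises weight by $r$. Put $\delta=\sum_{r\ge0}\delta_r$. The part of $\delta^2$ which raises weight by $k$ is induced by commutator with
\[
\tfrac12\sum_{r+s=k}[\Psi_r\oplus\Psi'_r,\Psi_s\oplus\Psi'_s].
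\]
This operator lies in $F_{k-1}$ by Proposition \ref{gauge} and Lemma \ref{half}, so $\delta^2=0$. On scalars $\delta=\db+\ad\phi$, again by \eqref{comm}. Hence $\delta$ is $\s O_X$-linear, where $\s O_X$ acts through $\rho$. It preserves the blocks
\[
\s B=\s S\otimes\End\Omega,\qquad\s K=\s S\otimes\Hom(\s L[-n],\Omega).
\]
Thus $\s K$ is a dg module over $(\s S,\delta)$, and $\s B=\shom_{\s S}(\s K,\s K)$ as dg algebras.

\begin{lemma}\label{koszul}
The complex of $\s O_X$-modules $\s K$ is quasi-isomorphic to $\s L$. If $\s F$ is a bounded dg $\s S$-module and $\s F\to\s I$ is an injective resolution over $\s O_X$, then $\Hom_{\s S}(\s K,\s F)\to\Hom_{\s O_X}(\s K,\s I)$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Locally $\s K$ has the $\s S$-basis $m_J:\sqrt{dz}\mapsto\iota_Jdz$, for $J\subset\{1,\dots,n\}$. The element $m_J$ has weight $|J|$ and degree $-|J|$. We have $\delta_0=\db+\kappa$, and $\kappa m_J=\sum_{j\in J}\pm\xi_jm_{J\setminus j}$ is the Koszul differential, which is exact in positive weight. By Lemma \ref{series}, for $k\ge0$ the subcomplex $\s K_{>k}$ of weights $>k$ is acyclic over every open set. The quotient $\s K/\s K_{>0}$ is the Dolbeault resolution of $K_L\otimes\s L^{-1}=\s L$. This proves the first claim.

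Over a small Darboux chart, let $\s G$ be the Koszul resolution of $\s L$. It is free over $\s O_X$ on elements $e_J$, with $de_J=\sum_{j\in J}\pm y_je_{J\setminus j}$. We construct an $\s O_X$-linear chain map $\theta:\s G\to\s K$ with $\theta(e_J)\in m_J+\s K_{>|J|}$, by induction on $|J|$. As $\rho(y_j)=\xi_j+O(\xi^2)$, the cocycle $\theta(de_J)-\delta m_J$ lies in $\s K_{>|J|}$. It is therefore $\delta x$ for some $x\in\s K_{>|J|}$, and we set $\theta(e_J)=m_J+x$.

Projecting to $\s K/\s K_{>0}$ shows that $\theta$ is a quasi-isomorphism. The $\theta(e_J)$ form an $\s S$-basis of $\s K$, because $m_J\mapsto\theta(e_J)$ is the identity plus a map which raises weight. So the composite
\[
\shom_{\s S}(\s K,\s F)\longrightarrow\shom_{\s O_X}(\s K,\s I)\xrightarrow{\ \theta^*\ }\shom_{\s O_X}(\s G,\s I)
\]
is identified with $\shom_{\s O_X}(\s G,\s F)\to\shom_{\s O_X}(\s G,\s I)$. This is a quasi-isomorphism since $\s G$ is finite free, and $\theta^*$ is one since $\s I$ is injective. Hence the first arrow, which is globally defined, is a quasi-isomorphism. Its source consists of fine sheaves and its target of flabby ones, and both are bounded below. We may therefore take global sections.
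\end{proof}

\begin{proposition}\label{rhom}
As dg algebras, $\RHom_X(\s L,\s L)\simeq\Gamma(\s B)$.
\end{proposition}

\begin{proof}
Let $u:\s K\to\s I$ be an injective resolution, so that $\End_{\s O_X}(\s I)$ represents $\RHom_X(\s L,\s L)$. Composition with $u$ maps both $\End_{\s O_X}(\s I)$ and $\Gamma(\s B)$ quasi-isomorphically to the bimodule $\Hom_{\s O_X}(\s K,\s I)$, the latter by Lemma \ref{koszul}. Apply Lemma \ref{glue} with zero ideals.
\end{proof}

\subsection{Formality.}\label{formality}

\begin{proof}[Proof of Theorem \ref{main}]
Write $\nabla=gdg^{-1}$ and consider two subalgebras of $D\cbrak$:
\[
P=\prod_k\hbar^kF_kD,\qquad Q=\bigoplus_k\hbar^kZ^{\le-k}.
\]
By \eqref{comm}, the differential $[\nabla,-]$ preserves $P$, and by construction $P/\hbar P=(\Gamma(\s B),\delta)$. Give $Q$ the de Rham differential, so that $Q/\hbar^{-1}Q=Z$. The space $E=D\cbrak$, with differential $x\mapsto\nabla x-(-1)^{|x|}xd$, is a dg $(P,Q)$-bimodule. The element $g\in E$ is a cocycle, because $\nabla g=gd$.

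We claim that
\[
P\oplus\hbar^{-1}Q\longrightarrow E,\qquad(p,q)\longmapsto pg-gq,
\]
is a quasi-isomorphism. Its cone consists of Laurent series in $\hbar$. We have $g\equiv1$ and $\nabla\equiv d$ modulo $\hbar$, so by Lemma \ref{series} it is enough to check that, for each $k$,
\[
F_kD\oplus Z^{<-k}\longrightarrow D,\qquad(p,q)\longmapsto p-q,
\]
is a quasi-isomorphism for $[d,-]$. Lemma \ref{poincare} reduces this to $A^{\ge-k}\oplus Z^{<-k}\to A$, which is a quasi-isomorphism by Lemma \ref{hodge}. This proves the claim.

Multiplying by $\hbar$, we find that $\hbar P\oplus Q\to E$ is a quasi-isomorphism too. Proposition \ref{rhom}, Lemma \ref{glue} and Lemma \ref{hodge} now give
\[
\RHom_X(\s L,\s L)\simeq P/\hbar P\simeq Q/\hbar^{-1}Q=Z\simeq H^*(L,\C).\qedhere
\]
\end{proof}

\subsection{Pairs of Lagrangians.}\label{two}

We now carry a module through the same argument. Let $M,\s M,Y$ be as in Theorem \ref{pairs}; the integer $c$ may depend on the component of $Y$. Let $\nu$ be the normal bundle of $Y$ in $L$, and let $\Lambda\subset T^*L$ be the total space of $\nu^\vee$. The form $\sigma$ identifies $\nu^\vee$ with the normal bundle of $Y$ in $M$, so
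\[
K_L|_Y=K_Y\otimes\det\nu^\vee,\qquad K_M|_Y=K_Y\otimes\det\nu=K_\Lambda|_Y .
\]
These identities define $\mathfrak o$. They also make the pull-back of $\s M|_Y$ a square root of $K_\Lambda$. We thus regard the $\s S$-module $\s H=\prod_k\s A_Y^{0,*}(\Sym^k\nu\otimes\s M|_Y)$ as formal half-forms on $\Lambda$.

In coordinates $z=(z',z'')$ with $Y=\{z''=0\}$, the equations of $\Lambda$ are $z''=\xi'=0$. They generate an ideal $\s J\subset\s S$ which is a dg Lie subalgebra. An element $h=\sum z''_ja_j+\sum\xi'_jb_j$ of $\s J$ acts on $\s H$ by Lie derivative. In the frame $\sqrt{dz'\wedge d\xi''}$,
\begin{equation}\label{lie}
\Lie_h=v+\tfrac12\operatorname{div}v,\qquad v=(\ad h)|_\Lambda=\sum b_j\frac{\partial}{\partial z'_j}-\sum a_j\frac{\partial}{\partial\xi''_j}.
\end{equation}

\begin{lemma}\label{adapted}
In Proposition \ref{nbd} we can arrange that $\phi\in\s J$, and that there is an $\s O_X$-linear chain map $\s M\to(\s H,\db+\Lie_\phi)$ which induces an isomorphism on $\RHom_X(\s L,-)$.
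\end{lemma}

\begin{proof}
Near a point of $Y$ there is a Darboux chart with $M=\{z''=y'=0\}$. To find one, replace $z$ by $z+Sy$ for a generic symmetric matrix $S$, so that $M$ becomes a graph $y=df$. By cleanness and the Morse lemma with parameters, we may take $f=\frac12\sum(z''_j)^2$. Then replace $z''$ by $z''-y''$.

Use only such charts and charts disjoint from $M$. The vector fields $v_k$ in the proof of Proposition \ref{nbd} are then tangent to the Lagrangian $\Lambda$. Their Hamiltonians are locally constant on $\Lambda$, hence zero there by homogeneity. So $h_{\lambda\mu}\in\s J$, and the construction can be run inside $\s J$. It gives $h_\lambda,\phi\in\s J$.

Taylor expansion of half-forms in a chart identifies the completion $\widehat{\s M}$ along $Y$ with the holomorphic sections of $\s H^0$. We fix the sign by requiring the identity along $Y$. Two such maps differ by $\exp\Lie_{h_{\lambda\mu}}$, since this holds after squaring and along $Y$. Their composites with $\exp\Lie_{h_\lambda}$ therefore glue to an $\s O_X$-linear map $\widehat{\s M}\to\s H$. As $\exp\Lie_{h_\lambda}$ conjugates $\db$ to $\db+\Lie_\phi$, this map is a resolution, by the Dolbeault lemma on polydiscs. Finally, $\shom(\s G,\s M)\to\shom(\s G,\widehat{\s M})$ is a quasi-isomorphism: on both modules $y'$ acts by zero, and $y''$ is a regular sequence with quotient $\s M|_Y$.
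\end{proof}

Make this choice of $\phi$ and $\rho$, and keep $V=\Omega\oplus\s L[-n]$. Define a local functional $\tau$ on compactly supported sections of $\s A^{0,*}(V)$ by
\[
\tau\big(\omega,f\sqrt{dz}\big)=\int_Ydz'\wedge f,
\]
tensored with a flat frame of $\mathfrak o$. It transforms as a frame of $K_Y\otimes\mathfrak o\otimes\s L^{-1}=\s M|_Y$, namely a constant multiple of $\sqrt{dz'\wedge d\xi''}$. Hence the currents $\tau\circ\Theta$, for $\Theta\in\s D(V)$, form a globally defined right $\s D(V)$-module $\s N$. Give $\tau$ degree $0$, and put $F_k\s N=\tau F_k\s D(V)$.

We have $\tau z''_j=0$ and, by Stokes' theorem, $\tau\partial_{z'_j}=0$ and $\tau\db=0$. So every section of $\s N$ has the form $\sum\tau f_\alpha\partial_{z''}^\alpha$, and it determines and is determined by the pull-backs of the $f_\alpha$ to $Y$. Consequently
\begin{equation}\label{grN}
\prod\nolimits_k\gr_k\s N=\shom_{\s S}(\s K,\s H)\oplus\s H,
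\end{equation}
the two summands coming from $\Omega$ and $\s L[-n]$. As $\s J$ kills \eqref{grN}, the map $x\mapsto-(-1)^{|x|}x\circ(\Psi_r\oplus\Psi'_r)$ sends $F_k\s N$ to $F_{k+r}\s N$. The sum over $r\ge0$ of the induced maps on \eqref{grN} has square zero, for the reason given in \S\ref{model}. It makes \eqref{grN} a right dg module over $\s S\otimes\End V$.

Let $F_kN$ be the global sections of the $\Omega$-summand of $F_k\s N$. Let $N=\bigcup F_kN$, with differential $x\mapsto-(-1)^{|x|}xd$. Let $A_Y$ be the de Rham complex of $(Y,\mathfrak o)$.

\begin{lemma}\label{currents}\leavevmode
\begin{enumerate}
\item The differential on the summand $\s H$ of \eqref{grN} is $\db+\Lie_\phi$.
\item The $A$-linear map $\eta\mapsto\int_Y\eta\wedge(-)$ gives quasi-isomorphisms $A_Y^{\ge-k-c}[-c]\to F_kN$ and $A_Y[-c]\to N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By the Leibniz rule it is enough to compare the two differentials on $\tau$. Write $\phi_k=\sum z''_ja_j+\sum\xi'_jb_j$. Choose operators $\tilde a_j\in F_{k+1}$ and $\tilde b_j\in F_k$ on $\s L$ with symbols $a_j,b_j$, on which transposition acts by $(-1)^{k+1}$ and $(-1)^k$ respectively. By \eqref{parity},
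\[
\Psi'_k\equiv\tfrac12\sum(z''_j\tilde a_j+\tilde a_jz''_j)+\tfrac12\sum(\partial_{z'_j}\tilde b_j+\tilde b_j\partial_{z'_j})\pmod{F_{k-1}}.
\]
Since $\tau z''_j=\tau\partial_{z'_j}=0$, we get $-\tau\Psi'_k\equiv\frac12\tau\big(\sum[z''_j,\tilde a_j]+\sum[\partial_{z'_j},\tilde b_j]\big)$. Its class in $\gr_k\s N$ is $\frac12\big(\sum\partial b_j/\partial z'_j-\sum\partial a_j/\partial\xi''_j\big)\tau$, in agreement with \eqref{lie}.

(2) The map is a chain map by Stokes' theorem, and it sends forms of type $(p,*)$ to weight $-p-c$. On $\gr N$ the differential is, up to signs, $\db$ plus right multiplication by $\kappa|_\Lambda=\sum\xi''_jdz''_j$. The latter is the Koszul differential of $\xi''$ on $\Sym\nu\otimes\Omega^\vee|_Y$, tensored with $K_Y\otimes\mathfrak o$. Its cohomology is represented by the subbundle $\bigwedge T_Y\otimes K_Y\otimes\mathfrak o$, which is the image of $\Omega^*_Y\otimes\mathfrak o$. Conclude as in Lemma \ref{poincare}.
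\end{proof}

\begin{proof}[Proof of Theorem \ref{pairs}]
Lemma \ref{glue} extends to modules as follows. Suppose given right dg modules $P_1$ over $P$ and $Q_1,E_1$ over $Q$, with $Q$-linear chain maps $P_1\otimes_PE\to E_1\leftarrow Q_1$. The formulas \eqref{cone}, with $pu-q$ in place of $pu-uq$, make $P_1\oplus Q_1\oplus E_1[-1]$ a right dg $C$-module. Its projections to $P_1/P_1P'$ and $Q_1/Q_1Q'$ are quasi-isomorphisms provided that $P_1P'\oplus Q_1\to E_1$ and $P_1\oplus Q_1Q'\to E_1$ are.

In the proof of Proposition \ref{rhom}, choose an injective resolution $\s H\to\s I'$ and take
\[
P_1=\Hom_{\s O_X}(\s I,\s I'),\qquad Q_1=\Hom_{\s S}(\s K,\s H),\qquad E_1=\Hom_{\s O_X}(\s K,\s I').
\]
Both maps to $E_1$ are quasi-isomorphisms, by injectivity and Lemma \ref{koszul}. By Lemma \ref{adapted}, the pair on the left of Theorem \ref{pairs} is therefore quasi-isomorphic to $(\Gamma(\s B),\Hom_{\s S}(\s K,\s H))$.

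In the proof of Theorem \ref{main}, put $Z_Y=\ker\partial\subset A_Y$ and take
\[
P_1=\prod_k\hbar^kF_kN,\qquad Q_1=\bigoplus_k\hbar^kZ_Y^{\le-k-c}[-c],\qquad E_1=N\cbrak .
\]
Here $P_1$ has differential $x\mapsto-(-1)^{|x|}x\nabla$ and pairs with $E$ by composition, while $E_1$ has the differential of $N$. By Lemma \ref{currents}(1), $P_1/\hbar P_1=\Hom_{\s S}(\s K,\s H)$ as dg modules. Lemma \ref{hodge} holds for $A_Y$, which is the anti-invariant part of the de Rham complex of a double cover of $Y$. Together with Lemma \ref{currents}(2), it shows that $F_kN\oplus Z_Y^{<-k-c}[-c]\to N$ is a quasi-isomorphism for every $k$. By Lemma \ref{series}, so are $P_1\oplus\hbar^{-1}Q_1\to E_1$ and its multiple by $\hbar$. Hence
\[
\big(\Gamma(\s B),\Hom_{\s S}(\s K,\s H)\big)\simeq\big(Z,Z_Y[-c]\big)\simeq\big(Z/\partial A,(Z_Y/\partial A_Y)[-c]\big),
\]
and the last pair is $(H^*(L,\C),H^{*-c}(Y,\mathfrak o))$.

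The maps of modules in this chain are quasi-isomorphisms as soon as $Y$ is compact K\"ahler, with no assumption on $L$. This gives $\Ext^k_X(\s L,\s M)\cong H^{k-c}(Y,\mathfrak o)$. The spectral sequence has $E_2^{p,q}=H^p(Y,\Omega_Y^{q-c}\otimes\mathfrak o)$, so it degenerates by the Hodge decomposition and a count of dimensions.
\end{proof}

\end{document}
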